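# Sum rules for $B_s^0\to\eta^{(\prime)}\eta^{(\prime)}$ decays beyond leading order in SU(3) breaking and $1/N_c$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive three sum rules that fix the $B_s^0\to\eta\eta,\ \eta\eta'$ and $\eta'\eta'$ amplitudes in terms of those for $B\to K\pi,\ K\eta^{(\prime)}$ and $B_s^0\to K\bar K,\ \pi\pi$. Every first-order correction from SU(3) breaking, factorizable or not, cancels in them. So does every first-order gluonic, annihilation, tree and electroweak penguin contribution. No further linear relation among these amplitudes exists at this order, and none survives at the next. Without any fitted hadronic amplitude we obtain $Br(B_s^0\to\eta'\eta')=(42\pm5\pm9)\times10^{-6}$, where the second error estimates the second-order terms. The unmeasured modes depend on two strong phases. For central inputs and arbitrary phases, $17\lesssim10^6Br(\eta\eta')\lesssim58$, $1.2\lesssim10^6Br(\eta\eta)\lesssim13$ and $Br(\eta\eta')/Br(\eta\eta)\gtrsim2.8$. A sum rule for the direct CP asymmetry of $B_s^0\to\eta'\eta'$ also follows.

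---

The decays $B_s^0\to\eta^{(\prime)}\eta^{(\prime)}$ are $b\to s$ penguin transitions in which both final mesons have a flavor-singlet component. They are therefore unusually sensitive to gluonic effects and to the strange quark mass. Liu, Xiao and Wang [1] calculated them at leading order in the perturbative QCD (pQCD) approach. They found branching ratios of $14.2$, $12.4$ and $9.2\times10^{-6}$ for $\eta\eta$, $\eta\eta'$ and $\eta'\eta'$, with uncertainties of about a factor of two. Other predictions come from pQCD at leading and next-to-leading order [2–4], QCD factorization (QCDF) [5,6] and soft-collinear effective theory (SCET) [7]. Their central values for $\eta'\eta'$ differ by more than a factor of three.

Flavor symmetry avoids calculating the hadronic matrix elements, but its breaking must then be controlled. Global fits assume either exact SU(3) [8] or breaking only through form factors, decay constants and phase space [9,10]. They omit the non-factorizable first-order breaking, which a spurion expansion [11,12] contains but which has too many parameters to fit [10].

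Sum rules can remove such parameters. For $B^+$ and $B^0$ decays with an $\eta^{(\prime)}$, relations with reduced sensitivity to SU(3) breaking were given in Ref. [13]. Rate sum rules that neglect annihilation were given in Ref. [14]. General methods for cancelling SU(3) breaking were developed in Ref. [15]. Here we combine the spurion expansion with large-$N_c$ counting [16], as is done for $\eta$–$\eta'$ mixing in chiral perturbation theory [17]. The resulting relations have only second-order errors. To our knowledge they are new.

Of the three decays, only one has been observed [18,19]:
$$
Br(\eta'\eta')=(33\pm7)\times10^{-6},\qquad Br(\eta\eta')<65\times10^{-6},\qquad Br(\eta\eta)<143\times10^{-6}. \tag{1}
$$

Section I derives the sum rules. Section II applies them to branching ratios and CP asymmetries and ends with a summary. The Appendix treats the external meson states and lists the inputs.

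## I. Flavor expansion

We assume isospin symmetry and expand in three quantities:

- $\epsilon$, the SU(3) breaking due to $m_s-m_{u,d}$;
- $\nu=1/N_c$, which controls violations of the OZI rule;
- $\kappa$, the size of the $b\to u\bar us$ and electroweak penguin amplitudes relative to the QCD penguin amplitude.

Typical values are $\epsilon\sim\nu\sim0.3$ and $\kappa\sim0.15$. We count all three as $O(\delta)$. Neither factorization nor the heavy quark limit is used.

The isosinglet mesons are
$$
\eta=c_\phi\,\eta_q-s_\phi\,\eta_s,\qquad \eta'=s_\phi\,\eta_q+c_\phi\,\eta_s, \tag{2}
$$
where $\eta_q=(u\bar u+d\bar d)/\sqrt2$, $\eta_s=s\bar s$, $c_\phi=\cos\phi$ and $s_\phi=\sin\phi$. The angle $\phi$ is $O(1)$ and is not expanded. The Appendix shows that a second mixing angle, a gluonium admixture and the dependence on the meson masses are all included in what follows.

### A. Decay amplitudes

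In the $b\to s$ effective Hamiltonian [20], the QCD penguin, dipole and $c\bar c$ operators are flavor triplets. The remaining operators have the flavor structure $(\bar sb)(\bar qWq)$ with a diagonal matrix $W$. We write
$$
W=w_0\,\mathbf 1+w_1Q+w_3\,\mathrm{diag}(1,-1,0),\qquad Q=\mathrm{diag}(0,0,1).
$$
The last term is odd under $u\leftrightarrow d$. It drops out of the combinations
$$
\begin{aligned}
A_\pi&=\tfrac12\left[A(B^+\to K^0\pi^+)+A(B^0\to K^+\pi^-)\right],\\
A_x&=\tfrac12\left[A(B^+\to K^+x)+A(B^0\to K^0x)\right],\\
A_K&=\tfrac12\left[A(B_s^0\to K^+K^-)+A(B_s^0\to K^0\bar K^0)\right],\\
a&=A(B_s^0\to\pi^+\pi^-),\qquad {\cal M}_{xy}=A(B_s^0\to xy),
\end{aligned} \tag{3}
$$
where $x$ and $y$ are isosinglet mesons. The symmetry factor for identical particles is put in the rate, so ${\cal M}_{xy}$ is a symmetric bilinear form.

For these amplitudes, one spurion $Q$ describes both the strange quark mass and the non-triplet part of the weak Hamiltonian. Represent each meson by a $3\times3$ matrix, with entry $M_{ij}=1$ for $q_i\bar q_j$. A flavor invariant then consists of an open chain from the spectator $i$ to the weak-vertex index $s$, multiplied by closed traces. The chain contains two mesons, one or none. In the last case the two mesons lie in one trace or in two.

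Since $Q^2=Q$, any number of insertions on a line can only distinguish strange from non-strange flavor. With $\sigma_u=\sigma_d=0$ and $\sigma_s=1$, the most general amplitude is therefore
$$
\begin{aligned}
A(B_i\to M_1M_2)={}&\sum_j\Big[P_{\sigma_i\sigma_j}(M_1)_{ij}(M_2)_{js}+S_{\sigma_i\sigma_j}(M_1)_{is}(M_2)_{jj}+(1\leftrightarrow2)\Big]\\
&+\delta_{is}\sum_{j,k}\Big[D_{\sigma_j\sigma_k}(M_1)_{jk}(M_2)_{kj}+G_{\sigma_j\sigma_k}(M_1)_{jj}(M_2)_{kk}\Big],
\end{aligned} \tag{4}
$$
with $D$ and $G$ symmetric. These are the usual flavor topologies [5,10], here with arbitrary flavor dependence and arbitrary strong phases:

- $P$ contains the penguin, the color-allowed tree and weak annihilation.
- $S$ contains the singlet amplitudes, including gluonic $B\to\eta^{(\prime)}$ form factors, and the color-suppressed tree.
- $D$ contains penguin annihilation and $W$ exchange.
- $G$ contains the terms in which both mesons are disconnected.

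Three rules fix the size of each term relative to $P_{00}$.

1. Each $Q$ from the mass matrix costs $\epsilon$.
2. At most one $Q$ comes from $W$, and any term involving $W$ carries a factor $\kappa$.
3. Each closed trace containing a meson is an additional quark loop and costs $\nu$ [16], unless it passes through $W$.

The third rule also covers the QCD penguin operators, whose $\bar qq$ pair is produced by gluons.

Define the double difference $\Delta f=f_{11}-f_{10}-f_{01}+f_{00}$. It receives contributions only from terms with at least two insertions of $Q$. The rules give
$$
\begin{aligned}
\Delta P,\ \Delta S,\ \Delta D,\ \Delta G&=O(\epsilon^2,\epsilon\kappa),\\
S_{1b}-S_{0b}&=O(\epsilon\nu,\epsilon\kappa,\kappa\nu),\\
G_{ab}&=O(\nu^2,\nu\kappa).
\end{aligned} \tag{5}
$$
The second line needs a $Q$ on the spectator line. If this $Q$ is a mass insertion, the trace costs a further $\nu$ or $\kappa$. If it comes from $W$, the trace cannot pass through $W$ and costs $\nu$. In the third line, at most one of the two traces passes through $W$.

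All quantities in Eq. (5) are thus $O(\delta^2)$. The quantities $P_{01}-P_{00}$, $P_{10}-P_{00}$, $S_{0b}$ and $D_{ab}$ are $O(\delta)$, and we leave them free.

### B. Complete decay amplitudes

Inserting the meson matrices into Eq. (4) gives
$$
\begin{aligned}
A_\pi&=P_{00}, & a&=D_{00},\\
A_{\eta_q}&=(P_{00}+2S_{00})/\sqrt2, & {\cal M}_{qq}&=D_{00}+2G_{00},\\
A_{\eta_s}&=P_{01}+S_{01}, & {\cal M}_{qs}&=\sqrt2\,(S_{10}+G_{01}),\\
A_K&=P_{10}+D_{01},\qquad & {\cal M}_{ss}&=2P_{11}+2S_{11}+D_{11}+G_{11}.
\end{aligned} \tag{6}
$$
Direct substitution verifies the identities
$$
\begin{aligned}
{\cal M}_{qq}&=a+R_{qq},\\
{\cal M}_{qs}&=A_{\eta_q}-A_\pi/\sqrt2+R_{qs},\\
{\cal M}_{ss}&=2A_{\eta_s}+2(A_K-A_\pi)-a+R_{ss},
\end{aligned} \tag{7}
$$
with
$$
\begin{aligned}
R_{qq}&=2G_{00},\\
R_{qs}&=\sqrt2\,(S_{10}-S_{00}+G_{01}),\\
R_{ss}&=2\Delta P+2(S_{11}-S_{01})+\Delta D+G_{11}.
\end{aligned} \tag{8}
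$$
By Eq. (5), every term in Eq. (8) is of second order.

We now rotate to the physical states with Eq. (2). For example,
$$
{\cal M}_{\eta'\eta'}=s_\phi^2{\cal M}_{qq}+2s_\phi c_\phi{\cal M}_{qs}+c_\phi^2{\cal M}_{ss}.
$$
Using $A_{\eta_q}=c_\phi A_\eta+s_\phi A_{\eta'}$ and $A_{\eta_s}=-s_\phi A_\eta+c_\phi A_{\eta'}$, we obtain the main result:
$$
\boxed{\begin{aligned}
{\cal M}_{\eta'\eta'}&=2c_\phi A_{\eta'}-\sqrt2s_\phi c_\phi A_\pi+2c_\phi^2(A_K-A_\pi)-a\cos2\phi+O(\delta^2),\\
{\cal M}_{\eta\eta}&=-2s_\phi A_\eta+\sqrt2s_\phi c_\phi A_\pi+2s_\phi^2(A_K-A_\pi)+a\cos2\phi+O(\delta^2),\\
{\cal M}_{\eta\eta'}&=c_\phi A_\eta-s_\phi A_{\eta'}-\frac{\cos2\phi}{\sqrt2}A_\pi-(A_K-A_\pi-a)\sin2\phi+O(\delta^2).
\end{aligned}} \tag{9}
$$
The remainders are the rotated forms of Eq. (8). The same relations hold for the CP-conjugate decays, whatever the weak phases.

These relations are complete at first order. By Eq. (6), the five amplitudes $A_\pi,A_{\eta_q},A_{\eta_s},A_K,a$ can be varied independently through $P_{00},S_{00},P_{01},P_{10},D_{00}$. The eight amplitudes therefore obey no fourth linear relation.

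They also cannot be extended to the next order. The second-order quantities $G_{00}$, $S_{10}-S_{00}$ and $\Delta P$ vary the three remainders independently at fixed values of the five input amplitudes. No combination of the sum rules is then free of second-order terms.

One combination needs no large-$N_c$ argument:
$$
R_{ss}-\sqrt2R_{qs}+\tfrac12R_{qq}=2\Delta P+2\Delta S+\Delta D+\Delta G=O(\epsilon^2,\epsilon\kappa). \tag{10}
$$
It refers to the $\eta_8\eta_8$ component and is an SU(3) sum rule of the type studied in Ref. [15]. The $1/N_c$ counting supplies the other two, which are needed to reach the physical $\eta$ and $\eta'$.

## II. Numerical results and discussions

For each decay we define the CP-averaged reduced amplitude
$$
r_f=\left[10^6\,Br(f)\,\frac{n_f}{\beta_f}\,\frac{\tau_{B^0}}{\tau_B}\right]^{1/2}, \tag{11}
$$
where $\beta_f=2|\mathbf p|/m_B$, and $n_f=2$ for identical mesons and $1$ otherwise. The amplitudes are normalized so that $r_f^2=(|A_f|^2+|\bar A_f|^2)/2$. A different normalization of the $B_s^0$ state would be a first-order effect already contained in Eq. (4).

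Let $r_\pi,r_\eta,r_{\eta'},r_K$ be the means of $r_f$ over the pairs in Eq. (3), and let $r_a$ refer to $B_s^0\to\pi^+\pi^-$. The inputs in the Appendix give
$$
\begin{gathered}
r_\pi=4.61\pm0.04,\qquad r_{\eta'}=8.28\pm0.15,\qquad r_K=4.89\pm0.22,\\
r_\eta=1.31\pm0.09,\qquad r_a=0.87\pm0.06 .
\end{gathered} \tag{12}
$$

Choose the overall phase so that $A_\pi>0$, separately for each CP-conjugate set. At leading order $A_K$ and $A_{\eta'}$ are then positive as well. An amplitude $X$ with a positive leading term satisfies $|X|=\mathrm{Re}X+O(\delta^2)$. The two members of each pair, and their CP conjugates, differ by $O(\kappa)$. Hence the CP-averaged real parts of $A_\pi,A_K,A_{\eta'}$ equal $r_\pi,r_K,r_{\eta'}$ up to $O(\delta^2)$.

This argument does not apply to $a$, which vanishes at leading order. Nor does it apply to $A_\eta$, whose leading term $(c_\phi/\sqrt2-s_\phi)A_\pi\simeq-0.1A_\pi$ is accidentally small. We leave both phases arbitrary. The triangle inequality for the pair $(A,\bar A)$, applied to Eq. (9), gives
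$$
|r_f-x_f|\le w_f+O(\delta^2), \tag{13}
$$
where
$$
\begin{aligned}
x_{\eta'\eta'}&=2c_\phi r_{\eta'}-\sqrt2s_\phi c_\phi r_\pi+2c_\phi^2(r_K-r_\pi)=9.80\pm0.56,\\
x_{\eta\eta}&=\sqrt2s_\phi c_\phi r_\pi+2s_\phi^2(r_K-r_\pi)=3.44\pm0.19,\\
x_{\eta\eta'}&=s_\phi r_{\eta'}+r_\pi\cos2\phi/\sqrt2+(r_K-r_\pi)\sin2\phi=6.16\pm0.24,\\
w_{\eta'\eta'}&=r_a\cos2\phi=0.15,\\
w_{\eta\eta}&=2s_\phi r_\eta+r_a\cos2\phi=1.84\pm0.11,\\
w_{\eta\eta'}&=c_\phi r_\eta+r_a\sin2\phi=1.87\pm0.09.
\end{aligned} \tag{14}
$$
The errors include $\phi=(40\pm2)^\circ$. The flavor expansion leaves the two phases free, so these intervals cannot be narrowed using the moduli in Eq. (12) alone. For $\eta'\eta'$ the phases hardly matter, because $A_\eta$ cancels and $\cos2\phi\simeq0.17$.

The second-order terms can be estimated but not bounded. We consider two sources, and list the results in the order $(\eta\eta,\eta\eta',\eta'\eta')$.

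First, suppose that the spectator enters through a common factor, $P_{1b}=\rho P_{0b}$ and $S_{1b}=\rho S_{0b}$. Equation (8) then gives
$$
R_{qs}=(\rho-1)(A_{\eta_q}-A_\pi/\sqrt2),\qquad R_{ss}=2(\rho-1)(A_{\eta_s}-A_\pi).
$$
For $|\rho-1|=(r_K-r_\pi+r_a)/r_\pi=0.25$, the physical remainders reach $(0.6,0.6,1.0)$.

Second, a flavor-independent $G$ contributes $(u^2,ut,t^2)\,G$, where
$$
u=\sqrt2c_\phi-s_\phi=0.44,\qquad t=\sqrt2s_\phi+c_\phi=1.68 .
$$
For $|G|=(0.3)^2r_\pi$ this is $(0.1,0.3,1.2)$.

Taking the root mean square over the unknown phases of both terms, we assign errors $(0.4,0.5,1.1)$ to the three $r_f$.

Equation (11) gives $10^6Br=(0.461,\,0.901,\,0.440)\,r_f^2$ for the three modes. We find
$$
Br(B_s^0\to\eta'\eta')=\left[42\pm5\,(\text{input})\pm9\,(\delta^2)\right]\times10^{-6}, \tag{15}
$$
where the first error includes $w_{\eta'\eta'}$, and
$$
\begin{aligned}
17\pm4\ \le\ &10^6Br(B_s^0\to\eta\eta')\ \le\ 58\pm8,\\
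1.2\pm0.7\ \le\ &10^6Br(B_s^0\to\eta\eta)\ \le\ 13\pm2 .
\end{aligned} \tag{16}
$$
The errors on the endpoints combine the input and second-order uncertainties.

Equation (15) does not use the measured $\eta'\eta'$ rate, which therefore tests the expansion. The measurement corresponds to $r_{\eta'\eta'}=8.66\pm0.92$. The remainder is thus $-1.1\pm1.1$, or $(-12\pm11)\%$ of the amplitude, as expected for a second-order term. The leading-order value $r_{\eta'\eta'}=2c_\phi^2r_\pi$ would instead give a branching ratio of only $13\times10^{-6}$.

The measurement also limits the effect of $G$ on the other two modes. A flavor-independent $G$ cancels in ${\cal M}_{\eta\eta'}-(u/t){\cal M}_{\eta'\eta'}$ and in ${\cal M}_{\eta\eta}-(u/t)^2{\cal M}_{\eta'\eta'}$. Attributing the whole observed remainder to $G$ shifts $x_{\eta\eta'}$ by only $+0.3\pm0.3$ and $x_{\eta\eta}$ by $-0.08\pm0.08$.

The two intervals in Eq. (16) are correlated. Counting the small amplitude $A_\eta$ as $O(\delta)$ and eliminating it from Eq. (9), we get
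$$
\begin{aligned}
2s_\phi r_{\eta\eta'}-c_\phi r_{\eta\eta}&=2s_\phi x_{\eta\eta'}-c_\phi x_{\eta\eta}-c_\phi(1+2s_\phi^2)\,\mathrm{Re}\,a+O(\delta^2)\\
&=5.29-1.40\,\mathrm{Re}\,a+O(\delta^2),
\end{aligned} \tag{17}
$$
where $\mathrm{Re}\,a$ is CP averaged. Since $|\mathrm{Re}\,a|\le r_a$ and $r_{\eta\eta}\le5.28$, it follows that $r_{\eta\eta'}/r_{\eta\eta}\ge1.19$, or
$$
Br(B_s^0\to\eta\eta')/Br(B_s^0\to\eta\eta)\gtrsim2.8 . \tag{18}
$$
The bound remains above 2 when the errors are included. Measurements of both rates would determine $\mathrm{Re}\,a$, and with it the strong phase of the annihilation amplitude up to a sign.

Table I compares these results with dynamical calculations. The central ratio $0.87$ of Ref. [1] violates Eq. (18). The total error of Eq. (15), about 25%, is smaller than those quoted in the table, and it includes an estimate of the neglected order. The intervals for the other two modes are wider than some of the quoted model errors because they allow all strong phases.

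**Table I.** Branching ratios in units of $10^{-6}$. The entries for Refs. [2,3,7] are taken from the compilation in Ref. [6], with errors added in quadrature.

| | $\eta\eta$ | $\eta\eta'$ | $\eta'\eta'$ |
|---|---|---|---|
| pQCD, LO [1] | $14.2^{+18.0}_{-7.5}$ | $12.4^{+18.2}_{-7.0}$ | $9.2^{+15.3}_{-4.9}$ |
| pQCD, LO [2] | $8.0^{+5.4}_{-3.1}$ | $21.0^{+11.7}_{-7.2}$ | $14.0^{+7.0}_{-4.1}$ |
| pQCD, NLO [3] | $10.0^{+3.4}_{-2.6}$ | $34.9^{+11.6}_{-9.5}$ | $25.2^{+8.3}_{-6.5}$ |
| QCDF [6] | $10.9^{+8.5}_{-5.8}$ | $41^{+33}_{-18}$ | $48^{+47}_{-23}$ |
| SCET, solution I [7] | $7.1\pm6.5$ | $24\pm14$ | $44\pm26$ |
| Sum rules | $1.2$–$13$ | $17$–$58$ | $42\pm11$ |
| Experiment | $<143$ | $<65$ | $33\pm7$ |

The gluonic contributions need not be modelled, since they enter through the measured $B\to K\eta^{(\prime)}$ amplitudes. Equation (6) gives
$$
\mathrm{Re}\,S_{00}=1.46+0.54\,\mathrm{Re}A_\eta,\qquad\text{so that}\qquad 0.16\lesssim\mathrm{Re}\,S_{00}/A_\pi\lesssim0.47 .
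$$
A flavor-independent $S$ contributes $2c_\phi tS$ to ${\cal M}_{\eta'\eta'}$. The singlet topology therefore supplies about 20–60% of this amplitude. It includes the gluonic form factor estimated in Ref. [1], together with singlet emission and the smaller color-suppressed tree and electroweak terms.

We next consider the direct CP asymmetry, ${\cal A}_{CP}=(|\bar A|^2-|A|^2)/(|\bar A|^2+|A|^2)$. To first order, $|\bar A_f|-|A_f|=r_f{\cal A}_{CP}(f)$. Let $d_{\eta'},d_\pi,d_K$ be the means of this quantity over the pairs in Eq. (3). Subtracting the real part of the first sum rule from its CP conjugate gives
$$
\begin{aligned}
r_{\eta'\eta'}{\cal A}_{CP}(\eta'\eta')={}&2c_\phi d_{\eta'}-(\sqrt2s_\phi c_\phi+2c_\phi^2)\,d_\pi+2c_\phi^2d_K\\
&-\cos2\phi\,\mathrm{Re}(\bar a-a)+O(\kappa\delta).
\end{aligned} \tag{19}
$$
The remainder carries a factor $\kappa$ because all CP-odd terms in the Standard Model do.

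Two inputs to Eq. (19) are unmeasured, but U-spin limits both.

- For $B_s^0\to K^0\bar K^0$, the quantity $r_f^2{\cal A}_{CP}$ is opposite to that of $B^0\to K^0\bar K^0$ [21]. Hence $|{\cal A}_{CP}(B_s^0\to K^0\bar K^0)|\le1.23/19.0=0.065$.
- Write $a=p+qe^{i\gamma}$. Its U-spin partner $B^0\to K^+K^-$ has amplitude $-\lambda p+qe^{i\gamma}/\lambda$ with $\lambda\simeq0.23$, so its reduced amplitude is at least $|q|\sin\gamma/\lambda$. The measured value $0.28$ gives $|\bar a-a|=2|q|\sin\gamma\le0.13$.

These terms change ${\cal A}_{CP}(\eta'\eta')$ by at most $0.017$ and $0.002$, respectively. With the measured asymmetries in the Appendix,
$$
{\cal A}_{CP}(B_s^0\to\eta'\eta')=0.03\pm0.03\,(\text{input})\pm0.02\,(\text{unmeasured terms}). \tag{20}
$$
The $O(\kappa\delta)$ remainder is not included and may also be a few percent. Equation (20) supports a small asymmetry without a dynamical model, although it is less precise than the value quoted in Ref. [1]. The other direct asymmetries and the mixing-induced ones involve unmeasured phases, and we do not predict them.

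In summary:

- The three $B_s^0\to\eta^{(\prime)}\eta^{(\prime)}$ amplitudes obey Eq. (9), with errors of second order in SU(3) breaking, $1/N_c$ and the non-penguin amplitudes. These relations are complete, and their order of accuracy is optimal.
- They give $Br(\eta'\eta')=(42\pm5\pm9)\times10^{-6}$, in agreement with experiment. They confine the two unobserved modes to the ranges in Eqs. (16) and (18). The whole range for $\eta\eta'$ lies within about a factor of four of the present limit.
- The singlet topology is a substantial part of the $\eta'\eta'$ amplitude, and existing data imply a small direct CP asymmetry in this mode.

## Appendix A: Meson states and input parameters

We first justify the use of the orthogonal rotation in Eq. (2). At $\delta=0$ the nonet has a common mass $m_0$. Near its poles, $y=p^2-m_0^2$ is $O(\delta)$, and the inverse propagator is
$$
y+yZ_1+zy^2-\mu_1-\mu_2+O(\delta^3). \tag{A1}
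$$
Here $z$ is a number, $Z_1$ and $\mu_1$ are real symmetric first-order matrices, and $\mu_2$ is real symmetric and of second order. By flavor covariance, $Z_1$ and $\mu_1$ act on a meson matrix as
$$
M\ \mapsto\ k_0M+k_1\{Q,M\}+k_2\,\mathbf 1\,\mathrm{Tr}M,\qquad k_1=O(\epsilon),\quad k_2=O(\nu). \tag{A2}
$$
Heavier states such as glueballs contribute to these matrices and to the decay vertex. Their effects start at order $1/N_c$.

Multiplying Eq. (A1) on both sides by $1-Z_1/2$ gives $y+zy^2-\mu$, with $\mu=\mu_1+O(\delta^2)$ real and symmetric. We define $\phi$ as the angle of the rotation that diagonalizes $\mu$. Its eigenvectors $e_P$ and the pole positions $y_P$ satisfy $y_Pe_P=\mu_1e_P+O(\delta^2)$.

The residue at the pole supplies the external-leg vector $(1-Z_1/2-zy_P)e_P$. The momentum dependence of the leading vertex supplies a further factor $1+vy_P$, where $v$ is flavor independent. The complete leg factor is therefore
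$$
\left[1-Z_1/2+(v-z)\mu_1\right]e_P+O(\delta^2). \tag{A3}
$$
The correction has the form (A2) for every member of the nonet. Inserted in the leading term of Eq. (4), it only redefines the first-order parameters, which cancel in Eq. (9).

The same argument applies to the decay constants. They are proportional to $(1+L)e_P$, with $L$ symmetric and of first order. The off-diagonal element of $L$ shifts the two quark-flavor angles $\phi_q$ and $\phi_s$ by opposite amounts, so $\phi=(\phi_q+\phi_s)/2+O(\delta^2)$. We take $\phi=(40\pm2)^\circ$, which covers the determination $(39.3\pm1.0)^\circ$ of Ref. [22].

The data in Table II are from Ref. [19] and are treated as uncorrelated. The lifetimes are $\tau_{B^0}=1.517$ ps and $\tau_{B^+}=1.638$ ps. All the $B_s^0$ modes used here are CP even and penguin dominated. Their time-integrated branching ratios [23] are therefore converted with the light-eigenstate lifetime, $1.429$ ps. The phase-space factors for $\eta\eta$, $\eta\eta'$ and $\eta'\eta'$ are $0.979$, $0.957$ and $0.934$.

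**Table II.** Experimental inputs.

| Mode | $10^6Br$ | $\beta_f$ | $r_f$ | ${\cal A}_{CP}$ |
|---|---|---|---|---|
| $B^+\to K^0\pi^+$ | $23.9\pm0.6$ | 0.990 | 4.727 | $-0.003\pm0.015$ |
| $B^0\to K^+\pi^-$ | $20.0\pm0.4$ | 0.990 | 4.494 | $-0.083\pm0.003$ |
| $B^+\to K^+\eta'$ | $70.4\pm2.5$ | 0.958 | 8.251 | $0.004\pm0.011$ |
| $B^0\to K^0\eta'$ | $66\pm4$ | 0.958 | 8.302 | $0.06\pm0.04$ |
| $B^+\to K^+\eta$ | $2.4\pm0.4$ | 0.980 | 1.506 | |
| $B^0\to K^0\eta$ | $1.23^{+0.27}_{-0.24}$ | 0.980 | 1.120 | |
| $B_s^0\to K^+K^-$ | $27.2\pm2.3$ | 0.983 | 5.420 | $-0.162\pm0.035$ |
| $B_s^0\to K^0\bar K^0$ | $17.6\pm3.1$ | 0.983 | 4.360 | |
| $B_s^0\to\pi^+\pi^-$ | $0.72\pm0.10$ | 0.999 | 0.875 | |
| $B^0\to K^0\bar K^0$ | $1.21\pm0.16$ | 0.982 | 1.11 | |
| $B^0\to K^+K^-$ | $0.078\pm0.015$ | 0.982 | 0.28 | |
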